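\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\rb}{\tilde{b}}
\newcommand{\rH}{\tilde{H}}
\newcommand{\vv}{\,\vert\,}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{\bf\Large The Independence Complex of Graphs without Short Ternary Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang and Wu proved the conjecture of Kalai and Meshulam that the independence complex $I(G)$ has total Betti number at most $1$ when $G$ is ternary, that is, has no induced cycle of length divisible by three. Kim showed that $I(G)$ is then contractible or homotopy equivalent to a sphere. We prove a sharp version in which only finitely many lengths are forbidden: if $G$ has no induced cycle of length $3,6,\dots,3k$, then either $I(G)$ is $(k-1)$-connected, or $G$ is ternary and $I(G)$ is homotopy equivalent to a sphere. We prove a corresponding theorem for all hypergraphs, and strengthen ``contractible'' in Kim's theorem to ``nonevasive''. We also bound each Betti number of an arbitrary graph by a polynomial, of optimal degree, in the number of disjoint induced cycles of length divisible by three.
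\end{abstract}

\section{Introduction}

Call a cycle \textit{ternary} if its length is a multiple of three, and call a graph \textit{ternary} if none of its induced cycles is ternary. The independent sets of a graph $G$ form its \textit{independence complex} $I(G)$. For a complex $K$, we write $\rb_i(K)$ for the dimension of the reduced homology $\rH_i(K)$ over a field, and put $b(K)=\sum_{i\ge-1}\rb_i(K)$. The complex $\{\emptyset\}$ is regarded as the sphere $S^{-1}$.

Kalai and Meshulam (see \cite{Ka14}) conjectured that the independence complex of a ternary graph has almost no homology. Chudnovsky, Scott, Seymour and Spirkl~\cite{CSSS20} proved that its reduced Euler characteristic is $0$ or $\pm1$, and Zhang and Wu~\cite{ZW25} proved the full conjecture.

\begin{thm}[\cite{ZW25}]\label{thm:ZW}
If $G$ is ternary, then $b(I(G))\le1$.
\end{thm}

Two extensions are due to J.~Kim. Confirming a conjecture of Engstr\"om~\cite{En20}, she showed that $I(G)$ is in fact contractible or homotopy equivalent to a sphere~\cite{Kim22}. Later she obtained the bound $b\le1$ for hypergraphs with no ternary Berge cycle at all, induced or not~\cite{Kim24}.

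Each of these theorems forbids ternary cycles of every length. The purpose of this paper is to show that homology in dimensions below $k$ is controlled by the induced ternary cycles of length at most $3k$ alone.

\begin{thm}\label{thm:graph}
Let $k\ge1$, and let $G$ be a graph with no induced cycle of length $3,6,\dots,3k$. Then either $I(G)$ is $(k-1)$-connected, or $G$ is ternary and $I(G)$ is homotopy equivalent to a sphere of dimension at most $k-1$.
\end{thm}

Taking $k\ge|V(G)|$ recovers Theorem~\ref{thm:ZW} and the theorem of \cite{Kim22}. For the graphs that those theorems do not cover, the statement reads as follows: \textit{if the shortest induced ternary cycle of $G$ has length $3m$, then $I(G)$ is $(m-2)$-connected.} In particular, if $b(I(G))\ge2$ and $\rb_i(I(G))\ne0$, then $G$ has an induced ternary cycle of length at most $3i+3$.

Theorem~\ref{thm:graph} is best possible for every $k$. Kozlov~\cite{Ko99} showed that
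\begin{equation}\label{eqn:cycle}
I(C_{3m})\simeq S^{m-1}\vee S^{m-1}.
\end{equation}
So none of the $k$ lengths can be allowed, and $C_{3k+3}$ shows that $(k-1)$-connected cannot be replaced by $k$-connected.

Our main theorem is more general, and needs three definitions. A \textit{hypergraph} $H$ on a finite set $V$ is a family of subsets of $V$, called edges. The faces of $I(H)$ are the subsets of $V$ that contain no edge. Every simplicial complex arises in this way. A \textit{hole} of length $\ell\ge3$ in $H$ is a cyclic sequence $v_1,e_1,\dots,v_\ell,e_\ell$, with $U=\{v_1,\dots,v_\ell\}$ a set of $\ell$ vertices and each $e_j$ an edge, such that
\begin{itemize}
\item $e_j\cap U=\{v_j,v_{j+1}\}$ for every $j$ (indices modulo $\ell$), and
\item no pair of non-consecutive vertices of $U$ is an edge.
\end{itemize}
Thus a hole is a special kind of Berge cycle, and the holes of a graph are its induced cycles.

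Next, let $K$ be a complex on the ground set $V$. We allow elements of $V$ that lie in no face, and we allow the \textit{void} complex, which has no faces and no homology. For disjoint $X,Y\subseteq V$, the \textit{minor}
\[
K(X\vv Y)=\{A\subseteq V\setminus(X\cup Y): A\cup X\in K\}
\]
is a complex on $V\setminus(X\cup Y)$. So $K(v\vv\emptyset)$ is the link of $v$, and $K(\emptyset\vv v)$ is its deletion.

Finally, put $\ev(K)=0$ if $K$ is void, or if $K=2^V$ with $V\ne\emptyset$. Put $\ev(K)=1$ if $V=\emptyset$ and $K=\{\emptyset\}$. In all other cases put
\[
\ev(K)=\min_{v\in V}\big(\ev(K(v\vv\emptyset))+\ev(K(\emptyset\vv v))\big).
\]
This is the least number of evasive faces of a decision tree for $K$ (see \cite{Fo00}). A non-void complex with $\ev(K)=0$ is \textit{nonevasive}, hence collapsible~\cite{KSS84}. A complex with $\ev(K)=1$ is homotopy equivalent to a sphere (Proposition~\ref{prop:sphere}).

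\begin{thm}\label{thm:main}
Let $k\ge1$, and let $H$ be a hypergraph with nonempty edges and no hole of length $3,6,\dots,3k$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $I(H)$ is $(k-1)$-connected.
\item[(b)] $I(H)\simeq S^d$ for some $d\le k-1$, and every minor $M$ of $I(H)$ has $\ev(M)\le1$ and has no homology in dimensions above $d$.
\end{enumerate}
Moreover, if $H$ has no ternary hole, then $\ev(I(H))\le1$. In that case $I(H)$ is nonevasive or homotopy equivalent to a sphere.
\end{thm}

The last assertion contains both of Kim's extensions of Theorem~\ref{thm:ZW}, and its conclusion is stronger than theirs even for graphs.

One might hope to forbid only the Berge cycles that are induced in the sense of \cite{Kim24}, where no edge at all may contain two non-consecutive vertices. This is not possible. Add the edge $\{0,4,8\}$ to the cycle $C_{12}$ on $\mZ_{12}$. The resulting hypergraph has no ternary Berge cycle that is induced in that sense. But the link of $\{0,4,8\}$ in $I(C_{12})$ is the simplex $\{2,6,10\}$, so the new edge does not change the homotopy type, and $b=2$.

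Engstr\"om~\cite{En14} and Kim~\cite{Kim24} bounded the total Betti number in terms of packings of cycles and of ternary cycles, not necessarily induced. Because only short cycles matter in a given dimension, we obtain a bound that counts induced cycles only.

\begin{thm}\label{thm:packing}
Let $G$ be any graph and let $k\ge1$. Let $\nu$ be the maximum number of vertex-disjoint induced ternary cycles of length at most $3k$ in $G$. Then, over every field,
\[
\sum_{i\le k-1}\rb_i(I(G))\le\sum_{j=0}^{k}\binom{3k\nu}{j}.
\]
\end{thm}

For fixed $k$ the order $\nu^k$ is optimal: the disjoint union of $k$ copies of $K_{3m}$ has $\nu=km$ and $\rb_{k-1}=(3m-1)^k$. We do not know whether the whole of $b(I(G))$ is bounded by a function of the number of disjoint induced ternary cycles. For the related conjectures of Kalai and Meshulam on the chromatic number, see \cite{BCT,SS19}.

The proofs in \cite{CSSS20,ZW25,Kim22} analyse a minimal counterexample. We argue differently, and do not use their main theorems. We show that cyclically permuting the factors of the join $I(H)*I(H)*I(H)$ is homotopic to the inclusion on a large subcomplex. On the other hand, the cyclic permutation of a tensor cube moves $\alpha\otimes\beta\otimes\beta$ whenever $\alpha$ and $\beta$ are linearly independent.

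Several ingredients come from earlier work. Finding a ternary cycle as a directed cycle through three independent sets is the last step of \cite{ZW25}. Rotating a $3$-colouring one vertex at a time is familiar from recolouring; see Wrochna~\cite[Section 9]{Wr14}. Triviality of the cyclic permutation of three factors is a standard condition in stable homotopy theory~\cite{Vo98}. Lemma~\ref{lem:leray} adapts an argument of Faridi and Holleben~\cite{FH23}, and Lemma~\ref{lem:tree} uses the triangle patterns of \cite{ZW25} much as in \cite{Kim22}.

\section{Mayer-Vietoris Sequence and Carrier Lemma}\label{sec:pre}

We collect here the topology that we need. Homology is reduced and has coefficients in a field, unless $\mZ$ is indicated. A complex is \textit{acyclic} if all its homology vanishes. For an element $v$ of the ground set of $M$, the Mayer-Vietoris sequence of the deletion and the star of $v$ is
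\begin{equation}\label{eqn:MV}
\cdots\to\rH_{i+1}(M)\to\rH_i(M(v\vv\emptyset))\to\rH_i(M(\emptyset\vv v))\to\rH_i(M)\to\rH_{i-1}(M(v\vv\emptyset))\to\cdots,
\end{equation}
where the map from the link to the deletion is induced by inclusion. It remains exact when some of the complexes are void.

Given a subset $W$ of the ground set of $K$, we call the minors $K(X\vv W\setminus X)$, $X\subseteq W$, the \textit{corners} of $W$. Applying \eqref{eqn:MV} to the elements of $W$ one after another gives
\begin{equation}\label{eqn:corners}
\rb_i(K)\le\sum_{X\subseteq W}\rb_{i-|X|}\big(K(X\vv W\setminus X)\big).
\end{equation}

Minors of independence complexes are again independence complexes. Let $H(X\vv Y)$ be the hypergraph on $V\setminus(X\cup Y)$ whose edges are the sets $e\setminus X$, for $e\in H$ with $e\cap Y=\emptyset$. We keep all these sets, even if they are empty or not minimal.

\begin{prop}\label{prop:minor}
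We have $I(H)(X\vv Y)=I(H(X\vv Y))$. If $H(X\vv Y)$ has a hole with vertex set $U$, then so does $H$.
\end{prop}

\begin{proof}
The first statement is immediate. For the second, replace each edge $e\setminus X$ of the hole by $e$. This does not change its intersection with $U$. Any pair in $U$ that is an edge of $H$ is also an edge of $H(X\vv Y)$, so it is a consecutive pair.
\end{proof}

\begin{prop}\label{prop:sphere}
If $\ev(K)=1$, then $K$ is homotopy equivalent to a sphere.
\end{prop}

\begin{proof}
We use induction on $|V|$, the case $V=\emptyset$ being trivial. For some $v$, one of the link and the deletion has $\ev=0$, so is void or contractible, and the other is homotopy equivalent to a sphere. If the link has $\ev=0$, then $K\simeq K(\emptyset\vv v)$. Otherwise the deletion is contractible, and $K$ is homotopy equivalent to the suspension of the link.
\end{proof}

We quote two known results. The first is the Carrier Lemma.

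\begin{lem}[{\cite[Lemma 10.1]{Bj95}}]\label{lem:carrier}
Let $L$ and $J$ be simplicial complexes. Suppose that each nonempty face $c$ of $L$ is assigned a contractible subcomplex $\Psi(c)$ of $J$, with $\Psi(c')\subseteq\Psi(c)$ whenever $c'\subseteq c$. Then any two continuous maps $L\to J$ that send every face $c$ into $\Psi(c)$ are homotopic.
\end{lem}

The second is due to Barmak for graphs and to Kim for hypergraphs. We use it only to pass from homology to connectivity.

\begin{lem}[\cite{Ba13,Kim24}]\label{lem:suspension}
Let $H$ be a hypergraph with at least one edge, whose edges are inclusion-minimal and have size at least two. If $H$ has no hole of length three, then $I(H)$ is homotopy equivalent to a suspension.
\end{lem}

\section{Proof of Main Theorem}

Throughout this section $k\ge1$ is fixed, and a ternary hole is \textit{short} if its length is at most $3k$. Until the end of Lemma~\ref{lem:leray}, $H$ is a hypergraph on $V$ with no short ternary hole, and $K=I(H)$. By Proposition~\ref{prop:minor}, every minor of $K$ is also the independence complex of such a hypergraph.

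Let $J=K*K*K$, with ground set $V\times\mZ_3$. A face $F$ of $J$ is a triple $(A_0,A_1,A_2)$ of faces of $K$, where $A_i=\{v:(v,i)\in F\}$ and indices are taken modulo $3$. Let $\sigma$ be the automorphism $(v,i)\mapsto(v,i+1)$ of $J$, so that $\sigma F=(A_2,A_0,A_1)$. Call $F$ \textit{simple} if $A_0,A_1,A_2$ are pairwise disjoint, or equivalently if $F\cap\sigma F=\emptyset$. Let $L$ be the subcomplex of $J$ formed by the faces with $|A_0|\le k$. Note that $A_1$ and $A_2$ are not restricted.

The absence of short ternary holes is used through the following lemma.

\begin{lem}\label{lem:cone}
Let $F'\subseteq F$ be faces of $L$, with $F'$ simple and nonempty. Then the subcomplex of $J$ induced on $W=F'\cup\sigma F'\cup(F\cap\sigma F)$ is a cone.
\end{lem}

\begin{proof}
Write $F=(A_0,A_1,A_2)$ and $F'=(A_0',A_1',A_2')$. The subcomplex in question is the join of the subcomplexes of $K$ induced on the three sets
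\[
W_{i+1}=A_i'\cup A_{i+1}'\cup(A_i\cap A_{i+1}),\qquad i\in\mZ_3.
\]
If some $u\in W_{i+1}$ lies in no edge contained in $W_{i+1}$, then the join is a cone with apex $(u,i+1)$. Suppose that there is no such $u$. We will find a short ternary hole.

Put $D_i=A_i'\setminus A_{i-1}$. These three sets are pairwise disjoint because $F'$ is simple. We also have
\begin{equation}\label{eqn:D}
W_{i+1}\setminus A_i=D_{i+1}\qquad\text{and}\qquad W_{i+1}\cap D_{i+2}=\emptyset.
\end{equation}
The second equality holds because an element of $D_{i+2}$ is in neither $A_{i+1}$ nor $A_i'$.

Define a digraph on $D_0\cup D_1\cup D_2$ as follows. For $u\in D_i$ and $w\in D_{i+1}$, there is an arc $u\to w$ if some edge $e\subseteq W_{i+1}$ contains both $u$ and $w$.

Every $u\in A_i'$ lies in an edge $e\subseteq W_{i+1}$. Since $A_i$ is independent, $e\not\subseteq A_i$, so $e$ meets $D_{i+1}$ by \eqref{eqn:D}. As $F'\ne\emptyset$, the digraph is therefore nonempty, and each of its vertices has an out-neighbour. Take a shortest directed cycle $v_1\to\cdots\to v_\ell\to v_1$, and let $U$ be its vertex set. By minimality, the arcs of the cycle are the only arcs inside $U$. The length $\ell$ is divisible by three, and $\ell/3=|U\cap D_0|\le|A_0|\le k$.

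Let $v_j\in D_i$, and let $e_j\subseteq W_{i+1}$ be an edge containing $v_j$ and $v_{j+1}$. Consider $x\in e_j\cap U$. By \eqref{eqn:D}, $x\notin D_{i+2}$. If $x\in D_i$, then $x\to v_{j+1}$ is an arc, so $x=v_j$. If $x\in D_{i+1}$, then $v_j\to x$ is an arc, so $x=v_{j+1}$. Hence $e_j\cap U=\{v_j,v_{j+1}\}$.

Finally, suppose that a pair $\{u,w\}\subseteq U$ is an edge. The sets $D_i$ are independent, so we may assume that $u\in D_i$ and $w\in D_{i+1}$. Then $\{u,w\}\subseteq W_{i+1}$, so $u\to w$ is an arc and the pair is consecutive. Thus $v_1,e_1,\dots,v_\ell,e_\ell$ is a short ternary hole, a contradiction.
\end{proof}

\begin{lem}\label{lem:rotate}
The restriction of $\sigma$ to $L$ is homotopic, as a map into $J$, to the inclusion of $L$.
\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:carrier} to the barycentric subdivision of $L$. A nonempty face $c$ of the subdivision is a chain of nonempty faces of $L$. Let $F$ be the largest member of $c$. Let $F'$ be its largest simple member, with $F'=\emptyset$ if no member is simple. Let $\Theta$ be the subcomplex of $J$ induced on $W=F'\cup\sigma F'\cup(F\cap\sigma F)$, and put
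\[
\Psi(c)=\Theta\cup 2^{F}\cup 2^{\sigma F}.
\]
Passing to a subchain can only shrink $F$ and $F'$, so $\Psi$ preserves inclusion. The inclusion map sends $c$ into $2^F$, and $\sigma$ sends it into $2^{\sigma F}$. It remains to show that $\Psi(c)$ is contractible.

If $F'\ne\emptyset$, then $\Theta$ is a cone by Lemma~\ref{lem:cone}. If $F'=\emptyset$, then $F$ is not simple, and $\Theta$ is the nonempty simplex on $F\cap\sigma F$. In both cases $\Theta$ is contractible, and both $W\cap F$ and $W\cap\sigma F$ are nonempty. Since $F\cap\sigma F\subseteq W$, we have
\[
\Theta\cap2^F=2^{W\cap F}\qquad\text{and}\qquad(\Theta\cup2^F)\cap2^{\sigma F}=2^{W\cap\sigma F}.
\]
So $\Psi(c)$ is obtained from $\Theta$ by twice attaching a simplex along a nonempty face. Hence it is contractible.
\end{proof}

\begin{prop}\label{prop:one}
Over any field, if $\rH_i(K)\ne0$ for some $i\le k-1$, then $b(K)=1$.
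\end{prop}

\begin{proof}
We may assume that $K\ne\{\emptyset\}$. Grade the augmented chain complexes by the number of vertices of a face. Then the chain complex of $J$ is the tensor cube of that of $K$, and $\sigma$ permutes the three factors cyclically, up to sign. By the K\"unneth formula, $\rH_*(J)=\rH_*(K)^{\otimes3}$.

Let $0\ne\alpha\in\rH_i(K)$, and suppose that $b(K)\ge2$. Choose a homogeneous class $\beta$ that is linearly independent of $\alpha$. A cycle representing $\alpha$ is a combination of faces with $i+1\le k$ vertices. So $\alpha\otimes\beta\otimes\beta$ is represented by a cycle in $L$, whatever the dimension of $\beta$. By Lemma~\ref{lem:rotate},
\[
\alpha\otimes\beta\otimes\beta=\sigma_*(\alpha\otimes\beta\otimes\beta)=\pm\,\beta\otimes\alpha\otimes\beta.
\]
But these two tensors are linearly independent, a contradiction.
\end{proof}

Proposition~\ref{prop:one} already implies Theorem~\ref{thm:ZW}. Next we show that a single homology class of low dimension constrains all the minors.

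\begin{lem}\label{lem:leray}
Over any field, if $\rH_i(K)\ne0$ for some $i\le k-1$, then every minor $M$ of $K$ has $b(M)\le1$ and has no homology in dimensions above $i$.
\end{lem}

\begin{proof}
Let $q$ be the largest dimension in which some minor of $K$ has homology, and suppose that $q>i$. Choose a minimal set $W$ that has a corner with $\rH_q\ne0$.

Let $w\in W$, and let $M$ be any corner of $W\setminus\{w\}$. Then $\rH_q(M)=0$ by the choice of $W$, and $\rH_{q+1}(M)=0$ by the choice of $q$. By \eqref{eqn:MV}, the corners $M(w\vv\emptyset)$ and $M(\emptyset\vv w)$ of $W$ have isomorphic $\rH_q$. Any two corners of $W$ are linked by such steps, so every corner of $W$ has $\rH_q\ne0$.

By \eqref{eqn:corners}, some corner of $W$ also has homology in a dimension at most $i$. This corner has $b\ge2$, contrary to Proposition~\ref{prop:one}. Hence $q\le i\le k-1$. Proposition~\ref{prop:one} now shows that every minor that is not acyclic has $b=1$.
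\end{proof}

The next lemma holds for arbitrary complexes. In the language of \cite{FH23}, it says that every $\mF_2$-spherical complex has an optimal decision tree.

\begin{lem}\label{lem:tree}
Let $K$ be a complex on $V$ such that every minor $M$ of $K$, including $K$ itself, has $b(M)\le1$ over $\mF_2$. Then $\ev(K)=b(K)$, where $b$ is taken over $\mF_2$.
\end{lem}

\begin{proof}
All homology in this proof is over $\mF_2$. Let $d(X\vv Y)$ be the dimension in which $K(X\vv Y)$ has homology, with $d(X\vv Y)=*$ if it is acyclic. By \eqref{eqn:MV}, for $v\notin X\cup Y$ the triple $\big(d(X\vv Y),\,d(X\cup\{v\}\vv Y),\,d(X\vv Y\cup\{v\})\big)$ is one of
\begin{equation}\label{eqn:patterns}
(*,*,*),\qquad(j,*,j),\qquad(j+1,j,*),\qquad(*,j,j)
\end{equation}
for some integer $j$. In the last case the inclusion of the link in the deletion induces an isomorphism in homology.

We use induction on $|V|$. The statement is clear if $|V|\le1$. The inequality $\ev(K)\ge b(K)$ follows from \eqref{eqn:MV} and the induction hypothesis. If some $v$ gives one of the first three patterns for $X=Y=\emptyset$, then the values of $b$ on its link and deletion add up to $b(K)$, and we are done by induction. So assume that $|V|\ge2$, that $K$ is acyclic, and that for every $v$ there is an integer $d_v$ with
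\[
d(v\vv\emptyset)=d(\emptyset\vv v)=d_v.
\]
We will derive a contradiction.

Call the corner $K(X\vv W\setminus X)$ of $W$ \textit{mixed} if $\emptyset\ne X\ne W$. Call $W$ \textit{pure} if all its mixed corners are acyclic. If every subset of $W$ is pure, then \eqref{eqn:patterns} and induction on $|W|$ give
\begin{equation}\label{eqn:pure}
d(W\vv\emptyset)=d_w-|W|+1\quad\text{and}\quad d(\emptyset\vv W)=d_w\qquad\text{for all }w\in W.
\end{equation}
If every subset of $V$ were pure, then $K(V\vv\emptyset)$ would not be void, so $K=2^V$. As $|V|\ge2$, the link of a vertex would then be acyclic, contrary to our assumption. So we can choose a minimal set $W$ that is not pure. Clearly $|W|\ge2$.

\begin{clm}\label{clm:three}
We have $|W|=3$. The corners $K(W\vv\emptyset)$ and $K(\emptyset\vv W)$ are acyclic, and the six mixed corners have homology in a common dimension $\delta$. For distinct $u,v\in W$, the inclusion of the corner with $X=\{u,v\}$ in the corner with $X=\{u\}$ induces an isomorphism in homology.
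\end{clm}

Suppose first that $W=\{u,v\}$, and that $d(u\vv v)\ne*$, say. Applying \eqref{eqn:patterns} to $d(u\vv\emptyset)$ and to $d(\emptyset\vv v)$, we get $d(u\vv v)=d_u=d_v-1$ and $d(\emptyset\vv u,v)=*$. Applying it to $d(\emptyset\vv u)$, we get $d(v\vv u)=d_u-1$. Applying it to $d(v\vv\emptyset)$, we then get $d(v\vv u)=d_v$. So $d_u=d_v-1$ and $d_v=d_u-1$, which is absurd. Hence $|W|\ge3$.

Suppose that $X$ and $X\cup\{w\}$, with $w\notin X$, both give mixed corners of $W$. These corners are the deletion and the link of $w$ in a mixed corner of $W\setminus\{w\}$, which is acyclic. So the inclusion between them induces an isomorphism in homology. Since $|W|\ge3$, any two mixed corners are linked by such steps. As $W$ is not pure, they all have homology, in a common dimension $\delta$.

Now take distinct $u,w\in W$. By \eqref{eqn:pure}, $d(W\setminus\{u\}\vv\emptyset)=d_w-|W|+2$ and $d(\emptyset\vv W\setminus\{u\})=d_w$. Apply \eqref{eqn:patterns} with the element $u$ to each of these. The first gives $d(W\vv\emptyset)=*$ and $\delta=d_w-|W|+2$. The second gives $d(\emptyset\vv W)=*$ and $\delta=d_w-1$. Hence $|W|=3$, and Claim~\ref{clm:three} is proved.

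\medskip

Let $K_j=\{A\in K:|A\cap W|\le j\}$. The chain complex of $(K_j,K_{j-1})$ is the direct sum of those of the corners with $|X|=j$, shifted up by $j$. By Claim~\ref{clm:three}, $K_0$ and $(K,K_2)$ have no homology, so $\rH_*(K)\cong H_*(K_2,K_0)$. Moreover, $H_*(K_1,K_0)$ has a basis $x_u$ ($u\in W$) in dimension $\delta+1$, and $H_*(K_2,K_1)$ has a basis $x_{uv}$ ($\{u,v\}\subset W$) in dimension $\delta+2$.

If $z$ is a cycle in the corner with $X=\{u,v\}$, then the boundary of $\{u,v\}*z$ is $u*z+v*z$. So, by the last part of the claim, the connecting map of the triple $(K_2,K_1,K_0)$ sends $x_{uv}$ to $x_u+x_v$. Over $\mF_2$, the sum of the three classes $x_{uv}$ lies in its kernel. Therefore $\rH_{\delta+2}(K)\ne0$, although $K$ is acyclic. This is the desired contradiction.
\end{proof}

We can now prove the three theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K=I(H)$. Suppose first that $\rH_i(K;\mZ)=0$ for all $i\le k-1$. Then $K$ is nonempty and connected, which is (a) for $k=1$. Let $k\ge2$. Discard the non-minimal edges of $H$, and then the singleton edges together with their vertices. This does not change the faces of $K$, and creates no hole of length three. So $K$ is a simplex or, by Lemma~\ref{lem:suspension}, homotopy equivalent to a suspension. In either case $\pi_1(K)$ is free, and it is trivial because $\rH_1(K;\mZ)=0$. The Hurewicz theorem gives (a).

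Suppose next that $\rH_d(K;\mZ)\ne0$ for some $d\le k-1$. By the universal coefficient theorem, $\rH_d(K;\mF)\ne0$ for some field $\mF$. By Proposition~\ref{prop:one}, $b(K)=1$ over $\mF$. So the reduced Euler characteristic of $K$ is $\pm1$, and $K$ has nonzero rational homology. Each rational Betti number is at most the corresponding Betti number over any field. Hence the rational homology lies in dimension $d$, and $\rH_d(K;\mF_2)\ne0$.

By Lemma~\ref{lem:leray}, over $\mF_2$ every minor $M$ of $K$ has $b(M)\le1$ and has no homology above dimension $d$. Lemma~\ref{lem:tree} gives $\ev(M)=b(M)\le1$. By Proposition~\ref{prop:sphere}, each minor is void, contractible, or homotopy equivalent to a sphere of dimension at most $d$, and $K\simeq S^d$. This is (b).

Finally, if $H$ has no ternary hole, we may take $k>|V|$. Then every minor of $K$ has $b\le1$ over $\mF_2$, by Propositions~\ref{prop:minor} and~\ref{prop:one}. Lemma~\ref{lem:tree} gives $\ev(K)\le1$.
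\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Apply Theorem~\ref{thm:main} to $G$. In case (b), the independence complex of every induced subgraph is a minor of $I(G)$, so it is contractible or homotopy equivalent to a sphere. By \eqref{eqn:cycle}, $G$ has no induced ternary cycle of any length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Let $W$ be the union of the vertex sets of $\nu$ disjoint short ternary holes of $G$. Then $|W|\le3k\nu$, and $W$ meets every short ternary hole. By Proposition~\ref{prop:minor}, no hypergraph $G(X\vv W\setminus X)$ has a short ternary hole. So, by Proposition~\ref{prop:one}, every corner $M$ of $W$ in $I(G)$ satisfies $\sum_{i\le k-1}\rb_i(M)\le1$.

Now sum \eqref{eqn:corners} over $i\le k-1$. A set $X\subseteq W$ contributes at most $1$. It contributes nothing if $|X|>k$, because then $i-|X|<-1$. The number of subsets of $W$ with at most $k$ elements is at most $\sum_{j=0}^k\binom{3k\nu}{j}$, as required.
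\end{proof}

\end{document}
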